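\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widehat{\theta}}
\newcommand{\PH}{\mathrm{PairHull}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hulc}{\textsc{HulC}}
\newcommand{\phulc}{\textsc{Pairwise HulC}}

\title{\bf The \phulc: Dimension-Free Confidence Regions from Median Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The range of $B$ independent real-valued estimators with median bias at most $\Delta$ misses the target with probability at most $(1/2-\Delta)^B+(1/2+\Delta)^B$. This inequality underlies the \hulc{} of Kuchibhotla, Balakrishnan and Wasserman. For a parameter in $\R^d$, their guarantee under the same hypothesis is worse by a factor of $d$. We remove this factor. For $B\ge3$ we construct a region, the pairwise hull, that satisfies the univariate bound in every separable normed space. It equals the \hulc{} interval on the real line, and its diameter is at most three times that of the convex hull of the estimators. Consequently the number of data splits, the finite-sample coverage and the second-order accuracy of the \hulc{} carry over to any dimension, finite or infinite. We also determine, for all $B\ge2$ and $\Delta<1/2$, the least factor by which a non-randomized region must exceed the convex hull in diameter to have this guarantee in all normed spaces. It is $2$ if $\Delta=0$. If $\Delta>0$, it is $3$ for $B\ge3$ and $4$ for $B=2$. The main tool is a multipartite version of a clique-counting theorem of Gan, Loh and Sudakov.
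\end{abstract}

\section{Introduction}\label{sec:intro}
A confidence region for a vector or a function is usually calibrated by approximating the joint distribution of an estimator. Such approximations become harder to justify as the dimension grows, and in irregular problems they may be unavailable even in dimension one. Methods that rely only on a qualitative property of the estimator are therefore attractive.

The \hulc{} of \citet{KBW}, henceforth KBW, is such a method. It computes an estimator on $B$ disjoint batches of data and reports the range of the results. If each batch estimator has median bias at most $\Delta$, the miscoverage probability is at most
\begin{equation}\label{eq:P}
P(B;\Delta):=\left(\tfrac12-\Delta\right)^B+\left(\tfrac12+\Delta\right)^B .
\end{equation}
The main coverage theorem of KBW (their Theorem 1) follows by choosing $B$ to match the level $\alpha$. Because \eqref{eq:P} is flat at $\Delta=0$, a small unknown median bias has only a quadratic effect on coverage (their Theorem 2).

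These results are univariate. For a parameter in $\R^d$, Lemma 3 of KBW offers two regions. The convex hull is analyzed under exact median unbiasedness in every direction, following \citet{Wendel}, and needs $B\ge d+1$. The rectangular hull needs only coordinatewise median bias, but its miscoverage bound is $dP(B;\Delta)$. It uses about $\log_2(2d/\alpha)$ batches and, under Berry--Esseen bounds, is justified for $\log d=o(n^{1/3})$. Neither region is useful in infinite dimensions. The generalization of \citet{PK} shortens the interval but is again univariate.

We show that the dimension can be removed altogether. Our region, the pairwise hull, has miscoverage at most $P(B;\Delta)$ in every separable normed space. In a Hilbert space it is the union of the balls having two of the estimators as the ends of a diameter. For the supremum norm it requires only coordinatewise median bias. With median unbiased estimators, six batches give $95\%$ simultaneous coverage for any number of parameters. The price is a constant factor in diameter, and we find the best such constant.

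Using one part of the data to choose a comparison and another part to test it is an established route to dimension-free validity; see \citet{RV}, \citet{KR} and \citet{TK}. In our setting this idea gives the bound $(1/2+\Delta)^{B-1}$, which is linear in $\Delta$ near zero and so loses second-order accuracy. To recover \eqref{eq:P} we let every batch test every other batch. The balls that result in the Euclidean case also appear in the spherical depth of \citet{EHX}. Under the stronger assumption of symmetric errors, sign changes give regions for a mean in any norm \citep{ABR,Zinovev}, an idea found earlier in the univariate work of \citet{Hartigan}.

The coverage analysis reduces to counting cliques in a graph of bounded degree. For identically distributed estimators, the inequality we need is the limiting form of a theorem of \citet{GLS}, conjectured by \citet{EG}. The \hulc{} allows the estimators to have different distributions, and for this we prove a multipartite version. We have not found this version, or the connection with median bias, in the literature.

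Section~\ref{sec:method} describes the method and proves its validity. Section~\ref{sec:opt} treats optimality, Section~\ref{sec:app} gives two applications, and Section~\ref{sec:concl} lists what remains open. The proofs are collected in the supplement, whose sections carry the prefix ``S.''.

\section{The \phulc: Confidence Regions in Any Dimension}\label{sec:method}
This section contains three groups of results.
\begin{enumerate}
\item Lemma~\ref{lem:geom} describes the shape of the pairwise hull, and Theorem~\ref{thm:main} bounds its miscoverage for $B\ge3$.
\item Proposition~\ref{prop:anchor} handles $B=2$ and gives a smaller region for exactly median unbiased estimators.
\item Corollary~\ref{cor:alg} extends the coverage guarantees in Theorems 1 and 2 of KBW to any dimension, and \eqref{eq:width} controls the diameter.
\end{enumerate}

\subsection{\phulc{} for parameters in a normed space}
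Let $V$ be a separable real normed space and let $\Ball(c,r)$ denote a closed ball in it. Fix a family $\F$ of linear functionals of norm at most one, and a map $v\mapsto f_v\in\F$ such that
\[
f_v(v)=\|v\|\quad\text{and}\quad (v,w)\mapsto f_v(w)\ \text{is Borel measurable}.
\]
By the Hahn--Banach theorem and measurable selection, one can always take $\F$ to be the dual unit ball. In a Hilbert space $f_v=\langle v,\cdot\rangle/\|v\|$ for $v\ne0$. In $\ell_\infty^d=(\R^d,\|\cdot\|_\infty)$ we take $\F$ to be the signed coordinates, and $f_v$ reads the first coordinate at which $|v_k|$ is largest, with the sign of $v_k$. The same choice, with point evaluations, works in $C[0,1]$.

The median bias of an estimator $\wt$ of $\theta_0\in V$ is
\[
\text{Med-Bias}_{\theta_0}(\wt):=\sup_{f\in\F}\Big(\tfrac12-\min\big\{\P(f(\wt-\theta_0)\ge0),\ \P(f(\wt-\theta_0)\le0)\big\}\Big)_+ .
\]
On $\R$ this is the definition of KBW. On $\ell_\infty^d$ it is the coordinatewise median bias used for their rectangular hull. In a Hilbert space it involves all directions.

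For $x=(x_1,\dots,x_B)\in V^B$ with $B\ge2$, let $D(x):=\max_{i,j}\|x_i-x_j\|$ be the diameter of the convex hull. Define the \emph{pairwise hull}
\begin{equation}\label{eq:PH}
\PH(x):=\bigcup_{i\ne j}\big\{\theta\in V:\ f_{x_i-\theta}(x_j-\theta)\le0\big\}.
\end{equation}
Each $x_i$ selects the direction in which it deviates most from the candidate $\theta$. The candidate is rejected only if, in each of these directions, all the other points deviate to the same side. The next lemma is proved in Section~\ref{S:geom}.

\begin{lem}\label{lem:geom}
\begin{enumerate}
\item[(a)] $\mathrm{ConvHull}(x)\subseteq\PH(x)\subseteq\bigcup_j\Ball(x_j,D(x))$. In particular, $\diam\PH(x)\le3D(x)$.
\item[(b)] If $V=\R$, then $\PH(x)=[\min_jx_j,\max_jx_j]$.
\item[(c)] If $V$ is a Hilbert space, then $\PH(x)=\bigcup_{i<j}\Ball\big((x_i+x_j)/2,\|x_i-x_j\|/2\big)$. For every $c\in V$, this set lies in $\Ball(c,\sqrt2\max_j\|x_j-c\|)$.
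\end{enumerate}
\end{lem}

Our main result, proved in Section~\ref{S:main}, is the following.

\begin{thm}\label{thm:main}
Let $B\ge3$, and let $\wt_1,\dots,\wt_B$ be independent estimators of $\theta_0\in V$ with median biases at most $\Delta_1,\dots,\Delta_B\in[0,1/2]$. Set $\Delta=\max_j\Delta_j$. Then
\begin{equation}\label{eq:main}
\P\big(\theta_0\notin\PH(\wt_1,\dots,\wt_B)\big)\ \le\ \prod_{j=1}^B\left(\tfrac12-\Delta_j\right)+\prod_{j=1}^B\left(\tfrac12+\Delta_j\right)\ \le\ P(B;\Delta).
\end{equation}
The first inequality is an equality if, for some $v\neq0$, each $\wt_j-\theta_0$ is a positive multiple of $v$ with probability $1/2+\Delta_j$ and a negative multiple of $v$ otherwise.
\end{thm}

Thus the worst case in any normed space is already attained on a line. The theorem rests on the following inequality, proved in Section~\ref{S:clique}.

\begin{lem}\label{lem:clique}
Let $B\ge3$, let $Y_1,\dots,Y_B$ be independent random elements of arbitrary measurable spaces, and let $q_1,\dots,q_B\in[1/2,1]$. For $i\ne j$, let $W_{ij}(y,y')=W_{ji}(y',y)\in[0,1]$ be measurable with $\E W_{ij}(y,Y_j)\le q_j$ for all $y$. Then
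\[
\E\prod_{i<j}W_{ij}(Y_i,Y_j)\ \le\ \prod_{j=1}^Bq_j+\prod_{j=1}^B(1-q_j).
\]
\end{lem}

\begin{rem}
Lemma~\ref{lem:clique} allows $Y_i$ to be the whole $i$-th batch. Hence \eqref{eq:main} remains true when $f_{\wt_i-\theta}$ is replaced by any element of $\F$ chosen measurably from $\theta$ and batch $i$. For example, each batch may select the coordinate with its largest $t$-statistic. The diameter bound is specific to \eqref{eq:PH}.\hfill$\diamond$
\end{rem}

The restriction $B\ge3$ is needed. For two estimators uniform on the vertices of a regular pentagon centered at $\theta_0$ in the Euclidean plane, $\Delta=1/10$ and the pairwise hull misses with probability $3/5>P(2;1/10)$. Part (b) of the next result, proved in Section~\ref{S:anchor}, fills this gap.

\begin{prop}\label{prop:anchor}
Let $\wt_1,\dots,\wt_B$ be independent with median bias at most $\Delta<1/2$, and let $D=D(\wt_1,\dots,\wt_B)$.
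\begin{enumerate}
\item[(a)] For $B\ge2$, the region $\{\wt_1\}\cup\bigcup_{j\ge2}\{\theta:f_{\wt_1-\theta}(\wt_j-\theta)\le0\}$ lies in $\Ball(\wt_1,D)$ and misses $\theta_0$ with probability at most $(1/2+\Delta)^{B-1}$. The probability is exactly $P(B;0)$ if, for all $j$ and all nonzero $f\in\F$, the variable $f(\wt_j-\theta_0)$ is positive and negative with probability $1/2$ each, and $\F$ does not contain zero.
\item[(b)] For $B=2$, $\P(\theta_0\notin\Ball(\wt_1,2D))\le P(2;\Delta)$.
\end{enumerate}
\end{prop}

\subsection{Coverage when the median bias is known exactly or approximately}
For $\alpha\in(0,1)$ and $\Delta\in[0,1/2)$, let $B_{\alpha,\Delta}$ be the least $B$ with $P(B;\Delta)\le\alpha$. We randomize the number of batches as in KBW.

\begin{alg}[\phulc]\label{alg}
The inputs are the data $X_1,\dots,X_n$, an estimation procedure, $\alpha$ and $\Delta$, with $n\ge B_{\alpha,\Delta}$.
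\begin{enumerate}
\item Independently of the data, draw $B^*\in\{B_{\alpha,\Delta}-1,B_{\alpha,\Delta}\}$ with probabilities that make $\E P(B^*;\Delta)=\alpha$.
\item Partition the indices into $B^*$ batches without looking at the data, and compute $\wt_1,\dots,\wt_{B^*}$.
\item Return $\widehat{\mathrm{CR}}_{\alpha,\Delta}:=\PH(\wt_1,\dots,\wt_{B^*})$. There are two exceptions. If $B^*=1$, return $\{\wt_1\}$. If $B^*=2$ and $\dim V>1$, return the ball of Proposition~\ref{prop:anchor}(b).
\end{enumerate}
\end{alg}

On $\R$ this is exactly the \hulc. The exceptions never occur when $\alpha\le1/4$, because $P(3;\Delta)\ge1/4$.

\begin{cor}\label{cor:alg}
Let $X_1,\dots,X_n$ be independent, and let the estimator have median bias at most $\widetilde\Delta\le1/2$ on every batch that can be used. If $\widetilde\Delta\le\Delta$, then
\[
\P(\theta_0\in\widehat{\mathrm{CR}}_{\alpha,\Delta})\ge1-\alpha .
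\]
For any $\widetilde\Delta$, with $B=B_{\alpha,0}=\lceil\log_2(2/\alpha)\rceil$,
\begin{equation}\label{eq:second}
\P(\theta_0\notin\widehat{\mathrm{CR}}_{\alpha,0})\ \le\ \alpha\,\frac{(1+2\widetilde\Delta)^B+(1-2\widetilde\Delta)^B}{2}\ \le\ \alpha\exp\big(2B^2\widetilde\Delta^2\big).
\end{equation}
\end{cor}

The proof is in Section~\ref{S:main}. Neither bound involves $V$. In particular, $\widetilde\Delta\to0$ at any rate gives asymptotic validity, however fast the dimension grows.

\subsection{Comparison with the rectangular hull}
By Lemma~\ref{lem:geom}(a) and the triangle inequality,
\begin{equation}\label{eq:width}
\E\diam\PH(\wt_1,\dots,\wt_B)\ \le\ 6\,\E\max_j\|\wt_j-\theta_0\|\ \le\ 6\Big(\sum_{j=1}^B\E\|\wt_j-\theta_0\|^2\Big)^{1/2}.
\end{equation}
If the root mean squared error on $m$ observations is at most $s/\sqrt m$ and the batches have equal sizes, the right side is at most $6sB/\sqrt n$. Since $B$ does not depend on the dimension, the region inherits the rate of the estimator in both $n$ and $d$.

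The rectangular hull does not have this property. Suppose that $\wt_j-\theta_0\sim N(0,(B/n)I_d)$, with $\alpha$ fixed and $d\to\infty$. In $\ell_\infty^d$ the pairwise hull has diameter of order $\sqrt{(\log d)/n}$, the order of the error of the full-sample estimator. The rectangular hull uses $B\asymp\log d$, so its diameter is at least $\|\wt_1-\wt_2\|_\infty\asymp(\log d)/\sqrt n$. For small $d$ the constants matter and the rectangular hull can be smaller.

\section{Optimality of the Coverage Bound and the Diameter}\label{sec:opt}
One might hope for the bound \eqref{eq:P} with no increase in diameter at all. We now show that this is impossible and find the exact cost.

A \emph{rule} is a non-randomized map $R$ from $V^B$ to subsets of $V$. It may depend on $V$, $B$ and $\Delta$, and need not be equivariant. It has \emph{inflation} $\kappa$ if $\diam R(x)\le\kappa D(x)$ for all $x$. Its \emph{worst-case miscoverage} is the supremum of $\P(\theta_0\notin R(\wt_1,\dots,\wt_B))$ over all $\theta_0$ and all independent estimators with median bias at most $\Delta$.

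\begin{thm}\label{thm:opt}
Let $B\ge2$ and $0\le\Delta<1/2$. There is, for every $(V,\F)$, a rule with inflation $\kappa$ and worst-case miscoverage at most $P(B;\Delta)$ if and only if
\[
\kappa\ \ge\ \begin{cases}2,&\Delta=0,\\ 3,&\Delta>0,\ B\ge3,\\ 4,&\Delta>0,\ B=2.\end{cases}
\]
The lower bounds hold already in the spaces $\ell_\infty^d$. Moreover, in these spaces:
\begin{enumerate}
\item[(a)] For every $d$, each rule with finite inflation has worst-case miscoverage at least $P(B;\Delta)$.
\item[(b)] For every $\varepsilon>0$ there is a $d$ for which each rule with inflation $\kappa<2$ has worst-case miscoverage at least $1-\varepsilon$, even when $\Delta=0$.
\item[(c)] If $B\ge3$ and $d=B(B+1)$, each rule with inflation $\kappa<3$ has worst-case miscoverage at least
\[
\left(\tfrac12+\Delta\right)^B+\left(\tfrac12+\Delta\right)\left(\tfrac12-\Delta\right)^{B-1}=2^{1-B}\big(1+2\Delta+O(\Delta^2)\big).
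\]
\end{enumerate}
\end{thm}

The proof is in Section~\ref{S:opt}. Part (c) shows that a rule with inflation below $3$ cannot even be second-order accurate. Both the probability bound in Theorem~\ref{thm:main} and the constant in Lemma~\ref{lem:geom}(a) are therefore best possible.

The inflation disappears if median unbiasedness is strengthened to symmetry. Call $(I,I^c)$ a \emph{split} if both parts are nonempty subsets of $\{1,\dots,B\}$, and put
\[
S(x):=\bigcup_{\text{splits}}\ \bigcap_{i\in I,\,j\in I^c}\Ball\big((x_i+x_j)/2,\ D(x)/2\big).
\]

\begin{prop}\label{prop:sym}
For $B\ge2$, $\diam S(x)\le D(x)$. If $\wt_1,\dots,\wt_B$ are independent and each $\wt_j-\theta_0$ has the same law as its negative, then $\P(\theta_0\notin S(\wt_1,\dots,\wt_B))\le P(B;0)$.
\end{prop}

The proof, in Section~\ref{S:sym}, is a sign-change argument in the style of \citet{Hartigan}.

\section{Applications to High-Dimensional Problems}\label{sec:app}
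In this section $\alpha\le1/4$, $B=B_{\alpha,0}$, and each batch has at least $m=\lfloor n/B\rfloor\ge1$ observations.

\subsection{Simultaneous confidence intervals}
Let $\theta_0\in\R^d$ and $D=\max_{i,j}\|\wt_i-\wt_j\|_\infty$. By Lemma~\ref{lem:geom}(a), the pairwise hull lies in the product of the intervals
\[
\Big[\min_j\wt_{j,k}-D,\ \max_j\wt_{j,k}+D\Big],\qquad1\le k\le d.
\]
Suppose each coordinate has median bias at most $C/\sqrt m$, as a univariate Berry--Esseen bound would give. Then \eqref{eq:second} bounds the simultaneous miscoverage by $\alpha\exp(2C^2B^2/m)$. For fixed $\alpha$ this is $\alpha(1+O(1/n))$, with no restriction on $d$ or on the dependence between coordinates. For coordinatewise medians of i.i.d.\ vectors, batches of odd size give median bias zero. The intervals are then valid in finite samples for every distribution and every $d$.

\subsection{Mean estimation in a Hilbert space}
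Let $X_1,\dots,X_n$ be i.i.d.\ with mean $\theta_0$, and suppose that
\[
\E|\langle u,X_1-\theta_0\rangle|^3\le K\big(\E\langle u,X_1-\theta_0\rangle^2\big)^{3/2}<\infty\quad\text{for all }u.
\]
The Berry--Esseen inequality holds with constant $1/2$ for i.i.d.\ summands \citep{Shevtsova}, so batch means have median bias at most $K/(2\sqrt m)$. By Lemma~\ref{lem:geom}(c), the ball centered at the full-sample mean $\bar X_n$ with radius $\sqrt2\max_j\|\wt_j-\bar X_n\|$ has miscoverage at most $\alpha\exp(K^2B^2/(2m))$. No covariance operator is estimated, and nothing is assumed about its spectrum.

\section{Conclusions and Future Directions}\label{sec:concl}
The coverage guarantee of the \hulc{} holds in every dimension, with the same number of batches, once the convex hull is replaced by the pairwise hull. The resulting constant factor in diameter is optimal over normed spaces.

Three questions remain. First, our lower bounds use the supremum norm. In Hilbert space Lemma~\ref{lem:geom}(c) gives a smaller region than the general bound, and we have not determined the best constant there. Second, Theorem~\ref{thm:opt}(c) concerns non-randomized rules, and additional randomization might lower the constant $3$ for some $\Delta$. Third, Theorem~\ref{thm:main} is sharp in the worst case but can be conservative when the errors spread over many directions. It would be useful to adapt to that situation while keeping the guarantee.

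\begin{thebibliography}{}
\bibitem[Arlot et~al., 2010]{ABR} Arlot, S., Blanchard, G., and Roquain, E. (2010). Some nonasymptotic results on resampling in high dimension, I: Confidence regions. {\em Ann. Statist.}, 38(1):51--82.
\bibitem[Elmore et~al., 2006]{EHX} Elmore, R.~T., Hettmansperger, T.~P., and Xuan, F. (2006). Spherical data depth and a multivariate median. {\em DIMACS Ser. Discrete Math. Theoret. Comput. Sci.}, 72:87--101.
\bibitem[Engbers and Galvin, 2014]{EG} Engbers, J. and Galvin, D. (2014). Counting independent sets of a fixed size in graphs with a given minimum degree. {\em J. Graph Theory}, 76(2):149--168.
\bibitem[Finner, 1992]{Finner} Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. {\em Ann. Probab.}, 20(4):1893--1901.
\bibitem[Gan et~al., 2015]{GLS} Gan, W., Loh, P.-S., and Sudakov, B. (2015). Maximizing the number of independent sets of a fixed size. {\em Combin. Probab. Comput.}, 24(3):521--527.
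\bibitem[Goodman, 1959]{Goodman} Goodman, A.~W. (1959). On sets of acquaintances and strangers at any party. {\em Amer. Math. Monthly}, 66:778--783.
\bibitem[Hartigan, 1969]{Hartigan} Hartigan, J.~A. (1969). Using subsample values as typical values. {\em J. Amer. Statist. Assoc.}, 64:1303--1317.
\bibitem[Kim and Ramdas, 2024]{KR} Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. {\em Bernoulli}, 30(1):683--711.
\bibitem[Kuchibhotla et~al., 2024]{KBW} Kuchibhotla, A.~K., Balakrishnan, S., and Wasserman, L. (2024). The HulC: confidence regions from convex hulls. {\em J. R. Stat. Soc. Ser. B}, 86(3):586--622. Results are numbered as in arXiv:2105.14577.
\bibitem[Paul and Kuchibhotla, 2024]{PK} Paul, M. and Kuchibhotla, A.~K. (2024). Inference for median and a generalization of HulC. arXiv:2403.06357.
\bibitem[Robins and van~der Vaart, 2006]{RV} Robins, J. and van~der Vaart, A. (2006). Adaptive nonparametric confidence sets. {\em Ann. Statist.}, 34(1):229--253.
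\bibitem[Shevtsova, 2011]{Shevtsova} Shevtsova, I. (2011). On the absolute constants in the Berry--Esseen type inequalities for identically distributed summands. arXiv:1111.6554.
\bibitem[Takatsu and Kuchibhotla, 2025]{TK} Takatsu, K. and Kuchibhotla, A.~K. (2025). Honest inference for stochastic optimization. arXiv:2501.07772.
\bibitem[Wendel, 1962]{Wendel} Wendel, J.~G. (1962). A problem in geometric probability. {\em Math. Scand.}, 11:109--111.
\bibitem[Zinovev, 2026]{Zinovev} Zinovev, R. (2026). Confidence regions for a mean from sign-flipped residuals. arXiv:2611.40514.
\end{thebibliography}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\begin{center}\Large\bf Supplement: Proofs\end{center}

We write $q=1/2+\Delta$ and $p=1/2-\Delta$. If an estimator has error $Y=\wt-\theta_0$ and median bias at most $\Delta$, then
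\begin{equation}\label{eq:half}
\P(f(Y)>0)\le q\quad\text{for all }f\in\F.
\end{equation}
We also use repeatedly that
\begin{equation}\label{eq:norming}
f_y(y')=\|y\|+f_y(y'-y)\ \ge\ \|y\|-\|y-y'\|\quad\text{for all }y,y'\in V.
\end{equation}

\section{Proof of Lemma~\ref{lem:geom}}\label{S:geom}
(a) Every $x_j$ belongs to $\PH(x)$. So if $\theta\notin\PH(x)$, then $\theta\ne x_1$ and $f_{x_1-\theta}(x_j-\theta)>0$ for every $j$, including $j=1$. Hence $\theta$ is outside the convex hull. Next, if $f_{x_i-\theta}(x_j-\theta)\le0$, then \eqref{eq:norming} gives $\|x_i-\theta\|\le\|x_i-x_j\|\le D(x)$. The centers $x_i$ are within $D(x)$ of each other, so the diameter is at most $3D(x)$.

(c) For $\theta$ different from all the $x_j$, the condition in \eqref{eq:PH} reads $\langle x_i-\theta,x_j-\theta\rangle\le0$. This is equivalent to $\|\theta-(x_i+x_j)/2\|\le\|x_i-x_j\|/2$. The $x_j$ themselves lie in both sets. Now let $a=\|(x_i+x_j)/2-c\|$ and $b=\|x_i-x_j\|/2$. The parallelogram law gives $a^2+b^2\le\max_k\|x_k-c\|^2$, and $a+b\le\sqrt2(a^2+b^2)^{1/2}$.

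Part (b) is the case $V=\R$ of (c).\qed

\section{Proof of Lemma~\ref{lem:clique}}\label{S:clique}
We follow the plan of \citet{GLS}: count triangles with the identity of \citet{Goodman}, then pass to larger cliques by convexity. A saturation argument replaces their induction on vertices, and Finner's inequality replaces their use of the Kruskal--Katona theorem.

\begin{lem}\label{lem:tri}
For $i=1,2,3$, let $\nu_i$ be a measure of total mass $1+r_i$, with $r_i\in[0,1]$. Let $W_{ij}(y,y')=W_{ji}(y',y)\in[0,1]$ be measurable. Suppose that for all $i\ne j$ the degree $d_{ij}(y):=\int W_{ij}(y,\cdot)\,d\nu_j$ is at most $1$ for $\nu_i$-almost every $y$. Then
\[
T:=\int W_{12}W_{13}W_{23}\,d\nu_1d\nu_2d\nu_3\ \le\ 1+r_1r_2r_3 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: saturation.} Fix a pair $i<j$. The kernels $W'$ with $W_{ij}\le W'\le1$ that satisfy both degree conditions form a closed, bounded, convex subset of $L^2(\nu_i\otimes\nu_j)$. By weak compactness, one of them maximizes $\int W'$. Replace $W_{ij}$ by it, which cannot decrease $T$. Then
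\begin{equation}\label{eq:sat}
W_{ij}=1\quad\text{almost everywhere on }\{d_{ij}<1\}\times\{d_{ji}<1\}.
\end{equation}
Otherwise, for some small $\varepsilon>0$, adding $\varepsilon(1-W_{ij})$ on $\{d_{ij}\le1-2\varepsilon\}\times\{d_{ji}\le1-2\varepsilon\}$ would strictly increase the integral. The degrees on these sets would rise by at most $2\varepsilon$, since both masses are at most $2$. This contradicts maximality. We carry out the replacement for all three pairs.

\emph{Step 2: counting.} Let $\bar T$ be the integral of $(1-W_{12})(1-W_{13})(1-W_{23})$, and let $\bar t_i(y_i)$ be its integral over the two variables other than $y_i$. Call $y_i$ \emph{low} if both of its degrees are less than $1$. By \eqref{eq:sat}, the integrand vanishes almost everywhere on the set where two variables are low. Therefore
\begin{equation}\label{eq:low}
\bar T\ \ge\ \sum_{i=1}^3\int\bar t_i\,\mathbf 1_{\rm low}\,d\nu_i .
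\end{equation}
For real $a_1,a_2,a_3$,
\[
a_1a_2a_3+(1-a_1)(1-a_2)(1-a_3)=1-\tfrac12\sum_{k\ne l}a_k(1-a_l).
\]
Apply this to $W_{12},W_{13},W_{23}$ and integrate. With $\{i,j,k\}=\{1,2,3\}$, we obtain
\begin{equation}\label{eq:good}
T+\bar T=\prod_{i=1}^3(1+r_i)-\tfrac12\sum_{i=1}^3\int m_i\,d\nu_i,\qquad m_i:=d_{ij}(1+r_k-d_{ik})+d_{ik}(1+r_j-d_{ij}).
\end{equation}

\emph{Step 3: a pointwise bound.} We claim that almost everywhere
\begin{equation}\label{eq:point}
m_i+2\bar t_i\mathbf 1_{\rm low}\ \ge\ r_j+r_k .
\end{equation}
By symmetry take $i=1$, and write $d_2=d_{12}(y_1)$ and $d_3=d_{13}(y_1)$. Expanding the products shows that
\begin{equation}\label{eq:m}
m_1=r_2+r_3-(1-d_2)(r_3-d_3)-(1-d_3)(r_2-d_2).
\end{equation}
If $d_2=1$, then $m_1=r_2+r_3+(1-d_3)(1-r_2)\ge r_2+r_3$. The case $d_3=1$ is the same. Now let $y_1$ be low. For almost every $y_2$,
\[
\int(1-W_{13})(1-W_{23})\,d\nu_3\ \ge\ (1+r_3)-d_3-d_{23}(y_2)\ \ge\ r_3-d_3,
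\]
and the left side is nonnegative. Multiplying by $1-W_{12}$ and integrating over $y_2$ gives
\[
\bar t_1\ \ge\ (1+r_2-d_2)(r_3-d_3)_+\ \ge\ (1-d_2)(r_3-d_3).
\]
Likewise $\bar t_1\ge(1-d_3)(r_2-d_2)$. Adding these two bounds to \eqref{eq:m} proves \eqref{eq:point}.

Finally, \eqref{eq:low}, \eqref{eq:good} and \eqref{eq:point} yield
\[
T\ \le\ \prod_{i=1}^3(1+r_i)-\tfrac12\sum_{i=1}^3(1+r_i)(r_j+r_k)\ =\ 1+r_1r_2r_3.\qedhere
\]
\end{proof}

We now prove Lemma~\ref{lem:clique}. If some $q_i=1$, drop the factors that do not involve $Y_i$ and condition on $Y_i$. This gives the bound $\prod_jq_j$, as required. If some $q_j=1/2$, increase it slightly and pass to the limit. So we may assume $1/2<q_j<1$ for all $j$.

Let $\nu_j$ be the law of $Y_j$ divided by $q_j$. Its mass is $1+r_j$, where $r_j=(1-q_j)/q_j\in(0,1)$, and all degrees are at most $1$. We must show that
\begin{equation}\label{eq:goal}
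\int\prod_{i<j}W_{ij}\,d\nu_1\cdots d\nu_B\ \le\ 1+r_1\cdots r_B .
\end{equation}

For $2\le i<j\le B$, put
\[
t_{ij}(y_1):=\int W_{1i}W_{1j}W_{ij}\,d\nu_id\nu_j\in[0,1],\qquad s_{ij}:=r_ir_j .
\]
Fix such a pair and drop the subscripts. We first show that
\begin{equation}\label{eq:excess}
\int(t-s)_+\,d\nu_1\le1-s .
\end{equation}
Let $A=\{t>s\}$. If $\nu_1(A)\le1$, then \eqref{eq:excess} follows from $t\le1$. Otherwise $\nu_1(A)=1+r$ with $r\in(0,1)$. Lemma~\ref{lem:tri}, with $\nu_1$ restricted to $A$, gives $\int_At\,d\nu_1\le1+rs$. Hence $\int_A(t-s)\,d\nu_1\le1+rs-(1+r)s=1-s$.

For $\gamma\ge1$ and $t\in[0,1]$, convexity gives $t^\gamma\le s^\gamma+(1-s^\gamma)(t-s)_+/(1-s)$. By \eqref{eq:excess},
\begin{equation}\label{eq:power}
\int t^\gamma\,d\nu_1\ \le\ (1+r_1)s^\gamma+1-s^\gamma\ =\ 1+r_1s^\gamma .
\end{equation}

We use the following case of the inequality of \citet{Finner}. Suppose each $h_e\ge0$ is a function of a subset $e$ of a finite collection of independent variables, and each variable lies in exactly $k$ of the subsets. Then $\E\prod_eh_e\le\prod_e(\E h_e^k)^{1/k}$.

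Fix $y_1$. The measures $W_{1j}(y_1,\cdot)\,\nu_j$, $2\le j\le B$, have mass at most $1$. Complete each to a probability measure by adding a point at which all kernels vanish. Every index in $\{2,\dots,B\}$ lies in $B-2$ pairs, and $W_{ij}^{B-2}\le W_{ij}$. Therefore
\[
k(y_1):=\int\prod_{i<j}W_{ij}\,d\nu_2\cdots d\nu_B\ \le\ \prod_{2\le i<j\le B}t_{ij}(y_1)^{1/(B-2)} .
\]
Set $\rho=r_2\cdots r_B$, $\gamma_{ij}=\log\rho/\log s_{ij}\ge1$ and $w_{ij}=1/((B-2)\gamma_{ij})$. Since $\prod s_{ij}=\rho^{B-2}$, the $w_{ij}$ sum to one. The weighted arithmetic--geometric mean inequality gives $k\le\sum w_{ij}t_{ij}^{\gamma_{ij}}$. As $s_{ij}^{\gamma_{ij}}=\rho$, \eqref{eq:power} yields $\int k\,d\nu_1\le1+r_1\rho$. This is \eqref{eq:goal}.\qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}}\label{S:main}
Let $Y_j=\wt_j-\theta_0$, $q_j=1/2+\Delta_j$, and
\[
W_{ij}(y,y')=\mathbf 1\{f_y(y')>0\ \text{and}\ f_{y'}(y)>0\}.
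\]
The pairwise hull misses $\theta_0$ exactly when $\prod_{i<j}W_{ij}(Y_i,Y_j)=1$. By \eqref{eq:half}, $\E W_{ij}(y,Y_j)\le\P(f_y(Y_j)>0)\le q_j$. Lemma~\ref{lem:clique} gives the first inequality in \eqref{eq:main}. The second holds because the middle expression is nondecreasing in each $\Delta_j$. If $y=av$ and $y'=bv$ with $a,b\ne0$, then $f_y(y')=\operatorname{sign}(a)\,b\|v\|$. So in the stated equality case a miss occurs exactly when all the multiples have the same sign. This proves the theorem.

For the corollary, condition on $B^*$ and the partition. The conditional miscoverage is at most $P(B^*;\widetilde\Delta)$. This follows from Theorem~\ref{thm:main} if $B^*\ge3$, and is trivial if $B^*=1$ or $\widetilde\Delta=1/2$. If $B^*=2$, it follows from Proposition~\ref{prop:anchor}(b), or on the line from Lemma 1 of KBW, which is the univariate bound \eqref{eq:P}. When $\widetilde\Delta\le\Delta$, averaging gives miscoverage at most $\E P(B^*;\Delta)=\alpha$.

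For \eqref{eq:second}, note that
\[
\frac{P(b;\widetilde\Delta)}{P(b;0)}=\sum_{k\text{ even}}\binom bk(2\widetilde\Delta)^k .
\]
This is nondecreasing in $b$ and is at most $\cosh(2b\widetilde\Delta)\le\exp(2b^2\widetilde\Delta^2)$. Now use $B^*\le B_{\alpha,0}$ and $\E P(B^*;0)=\alpha$.\qed

\section{Proof of Proposition~\ref{prop:anchor}}\label{S:anchor}
Let $Y_j=\wt_j-\theta_0$.

(a) The inclusion follows from \eqref{eq:norming}. A miss occurs exactly when $Y_1\ne0$ and $f_{Y_1}(Y_j)>0$ for all $j\ge2$. Conditioning on $Y_1$ and using \eqref{eq:half} gives the bound $q^{B-1}$. Under the additional assumption, $Y_1\ne0$ almost surely and each conditional probability equals $1/2$.

(b) Let $N(y)=\{z:\|z-y\|<\|y\|/2\}$, $g(y)=\P(Y_2\in N(y))$ and $G=g(Y_1)$. The miscoverage probability is $\E G$. By \eqref{eq:half} and \eqref{eq:norming}, $g\le q$. Also by \eqref{eq:norming},
\begin{equation}\label{eq:meet}
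\|y'\|\le\|y\|\ \text{ and }\ N(y')\cap N(y)\ne\emptyset\quad\Longrightarrow\quad f_y(y')>0 .
\end{equation}
Let $\tau$ be a $q$-quantile of $\|Y_1\|$. Using an auxiliary random variable to break ties, choose an event $A$ with $\P(A)=q$ such that $\|Y_1\|\le\tau$ on $A$ and $\|Y_1\|\ge\tau$ on $A^c$. We claim that for every $z\in V$ and $v>0$,
\begin{equation}\label{eq:swap}
\P\big(A^c,\ G\ge v,\ z\in N(Y_1)\big)\ \le\ \P\big(A,\ 1-G\ge v,\ z\notin N(Y_1)\big).
\end{equation}

Let $C=\{y:\|y\|\ge\tau,\ g(y)\ge v,\ z\in N(y)\}$. The left side of \eqref{eq:swap} is $\P(A^c,Y_1\in C)$, so we may assume $C\ne\emptyset$. Given $\varepsilon>0$, choose $y\in C$ of large enough norm that $\P(Y_1\in C,\|Y_1\|>\|y\|)\le\varepsilon$. By \eqref{eq:meet}, the disjoint events
\[
\{A^c,\ Y_1\in C,\ \|Y_1\|\le\|y\|\}\quad\text{and}\quad\{A,\ N(Y_1)\cap N(y)\ne\emptyset\}
\]
both lie in $\{f_y(Y_1)>0\}$, which has probability at most $q=\P(A)$. Hence
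\[
\P(A^c,Y_1\in C)-\varepsilon\ \le\ \P\big(A,\ N(Y_1)\cap N(y)=\emptyset\big).
\]
On the last event, $z\notin N(Y_1)$ and $G\le1-g(y)\le1-v$. Letting $\varepsilon\to0$ proves \eqref{eq:swap}.

Integrating \eqref{eq:swap} over $z$ with respect to the law of $Y_2$ gives
\[
\E\big[G\,\mathbf 1\{G\ge v\};A^c\big]\ \le\ \E\big[(1-G)\,\mathbf 1\{1-G\ge v\};A\big].
\]
Now integrate against $pv^{-2}\,dv$ on $(p,\infty)$. Since $\int_p^\infty s\mathbf 1\{s\ge v\}\,pv^{-2}\,dv=(s-p)_+$ and $G\le q$, we get $\E[(G-p)_+;A^c]\le\E[q-G;A]$. Therefore
\[
\E G=q^2-\E[q-G;A]+p^2+\E[G-p;A^c]\ \le\ q^2+p^2.
\]
This is the claimed bound.\qed

\section{Proof of Theorem~\ref{thm:opt}}\label{S:opt}
The three constants are attained by Proposition~\ref{prop:anchor}(a), Theorem~\ref{thm:main} and Proposition~\ref{prop:anchor}(b), respectively. For the lower bounds we use the classical device of averaging over a group.

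\paragraph{Averaging.}
Fix a rule $R$ on $\ell_\infty^d$ with inflation $\kappa$. Let $L$ be a uniformly random signed permutation matrix, and let $Z$ be independent of $L$ and uniform on $\{-N,\dots,N\}^d$. For $y\in(\Z^d)^B$, define
\[
\pi(y):=\P\big(Z\in R(Z+Ly_1,\dots,Z+Ly_B)\big).
\]
Matrices and translations act on $y$ point by point, and $o(1)$ refers to $N\to\infty$. We record four facts.
\begin{enumerate}
\item[(i)] $\pi(L'y)=\pi(y)$ for every signed permutation matrix $L'$, because $LL'$ is uniform.
\item[(ii)] If $w_1,\dots,w_K\in\Z^d$ have pairwise distances greater than $\kappa D(y)$, then $\sum_k\pi(y-w_k)\le1+o(1)$. Indeed, the total variation distance between $(L,Z)$ and $(L,Z+Lw_k)$ is $o(1)$. So $\pi(y-w_k)=\P(Z+Lw_k\in R(Z+Ly))+o(1)$. These $K$ events are disjoint by the diameter bound on $R$.
\item[(iii)] Suppose there are $m$ coordinates on which all $y_j$ equal $c$, where $2c>\kappa D(y)$. Then $\pi(y)\le2^{-m}+o(1)$. Indeed, changing signs on a subset $J$ of these coordinates turns $y$ into $y-2c\mathbf 1_J$. Apply (i) and (ii) to the $2^m$ subsets.
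\item[(iv)] Let $Y_1,\dots,Y_B$ be independent and finitely supported in $\Z^d$, with median bias at most $\Delta$ about $0$. For each value of $(Z,L)$, the estimators $Z+LY_j$ of $\theta_0=Z$ have median bias at most $\Delta$. Their coverage averages to $\E\pi(Y)$, so the worst-case miscoverage is at least $1-\E\pi(Y)$.
\end{enumerate}

\paragraph{Part (a).}
Apply (ii) with $y=0$ and $w_k=-ke_1$, $1\le k\le K$. Some $k$ satisfies $\pi(ke_1,\dots,ke_1)\le(1+o(1))/K$, and by (i) the same holds for $-ke_1$. Let $Y_j=ke_1$ with probability $q$ and $Y_j=-ke_1$ otherwise. By (iv), the worst-case miscoverage is at least $(q^B+p^B)(1-(1+o(1))/K)$. Let $N\to\infty$ and then $K\to\infty$.

\paragraph{Part (b).}
Index the coordinates by $(a,l)\in\{0,1\}^B\times\{1,\dots,m\}$. Let $\xi_1,\dots,\xi_B$ be independent fair bits, and let $Y_j$ have coordinates $\mathbf 1\{a_j=\xi_j\}$. Each coordinate equals $0$ or $1$ with probability $1/2$, so the median bias about $0$ is zero. Every realization has $D(Y)\le1$, and all $Y_j$ equal $1$ on the $m$ coordinates with $a=\xi$. For $\kappa<2$, (iii) and (iv) give worst-case miscoverage at least $1-2^{-m}$. This proves (b), and with it the lower bound $2$.

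\paragraph{Part (c).}
Write $\R^{B(B+1)}$ as $B+1$ blocks of length $B$, numbered $0,\dots,B$. Fix distinct $v_1,\dots,v_B\in\{-1,1\}^B$. Let $x_i$ have block $0$ equal to $v_i$, block $i$ equal to $v_i$, and every other block $k$ equal to $-v_k$. Then $D(x)=2$.

Let $w_j$ agree with $x_j$, except that its block $0$ is $3v_j$ and its block $j$ is $-v_j$. Block $0$ shows that the $w_j$ are at mutual distance at least $6>\kappa D(x)$. Since $B\ge3$, (ii) implies that for large $N$ there is an index $j$ with $\pi(x-w_j)<1/2$. Fix such $N$ and $j$, and put $y=x-w_j$.

Let $L'$ exchange blocks $0$ and $j$ and then change all signs. Put $y'=L'y$. The vector $y_j$ has block $0$ equal to $-2v_j$, block $j$ equal to $2v_j$, and zeros elsewhere. Hence $y_j'=y_j$. For $i\ne j$, block $j$ of $y_i$ is zero, so block $0$ of $y'_i$ is zero. On the remaining blocks $y_i'=-y_i$. Thus in every coordinate the product of $y_i$ and $y_i'$ is nonpositive. Also $y_i\ne y_i'$, because block $0$ of $y_i$ is $v_i-3v_j\ne0$.

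Define independent errors by
\[
Y_i=\begin{cases}y_i&\text{with probability }q,\\ y_i'&\text{with probability }p,\end{cases}\quad(i\ne j),\qquad
Y_j=\begin{cases}y_j&\text{with probability }q,\\ 0&\text{with probability }p.\end{cases}
\]
In every coordinate, zero lies weakly between the two atoms, so the median bias is at most $\Delta$. We have $\P(Y=y)=q^B$ and $\P(Y=y')=qp^{B-1}$. By (i), $\pi(y)+\pi(y')<1$. So for some value of $(Z,L)$, the point $Z$ lies in neither $R(Z+Ly)$ nor $R(Z+Ly')$. The estimators $Z+LY_i$ then have miscoverage at least $q^B+qp^{B-1}$. This proves (c). For $0<\Delta<1/2$ this probability exceeds $q^B+p^B$, which gives the lower bound $3$.

\paragraph{The lower bound $4$.}
Let $B=2$, $0<\Delta<1/2$ and $\kappa<4$. Since $q-P(2;\Delta)=p(q-p)>0$, there are integers $k,M$ with $P(2;\Delta)<k/M\le q$. Take a $k$-regular bipartite graph with $M$ vertices on each side. Index the coordinates by $(e,l)$, where $e$ is an edge and $1\le l\le m$. Assign to a vertex $u$ the vector with coordinates $(2-\operatorname{dist}(u,e))_+$, where $\operatorname{dist}(u,e)$ is the graph distance to the nearer end of $e$.

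Let $Y_1$ and $Y_2$ be the vectors of independent uniform vertices from the two sides. Each coordinate is nonnegative, and is positive for exactly $k$ vertices on each side. So the median bias is at most $\Delta$. With probability $k/M$ the two vertices form an edge $e$. In that case $D(Y)\le1$, and both vectors equal $2$ on the $m$ coordinates $(e,l)$. By (iii) and (iv), the worst-case miscoverage is at least $(k/M)(1-2^{-m})$. This exceeds $P(2;\Delta)$ for large $m$.\qed

\section{Proof of Proposition~\ref{prop:sym}}\label{S:sym}
Any two splits $(I,I^c)$ and $(J,J^c)$ separate a common pair of indices. If $I\cap J$ and $I^c\cap J^c$ are both nonempty, take one index from each. Otherwise, after complementing both sets if necessary, $I\cap J=\emptyset$, and we take one index from $I$ and one from $J$. So any two points of $S(x)$ lie in a common ball of radius $D(x)/2$, and $\diam S(x)\le D(x)$.

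For the coverage, translate so that $\theta_0=0$. If $0\notin S(y)$, then every split has $i\in I$ and $j\in I^c$ with $\|y_i+y_j\|>D(y)$. Changing the signs of any nonempty proper subset of the $y_i$ therefore strictly increases $D$. It follows that, for any fixed $y$, a sign vector $\sigma$ with $0\notin S(\sigma_1y_1,\dots,\sigma_By_B)$ is the unique minimizer, up to a global sign, of $D(\sigma_1y_1,\dots,\sigma_By_B)$. At most two of the $2^B$ sign vectors can have this property. The joint law of the errors is invariant under sign changes, so the miscoverage is at most $2^{1-B}=P(B;0)$.\qed

\end{document}
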